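\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
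\newcommand{\bl}{b_{\mathrm{loc}}}

\begin{document}
\title{Local and Global Obstructions to T\"urkelli's Modification of Malle's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang disproved T\"urkelli's modification of Malle's conjecture using the groups $C_\ell\wr C_d$ over $\Q$. We determine the true $b$-constant of these groups, for $d\ge 3$, over every global field of characteristic prime to the group order, and we correct one factor in Wang's formula. We then replace $C_d$ by a solvable group $B$. For nilpotent $B$ we show that local conditions determine the $b$-constant over $\Q$ when $\ell\not\equiv 1 \pmod 8$. For every other $\ell$ we give counterexamples to T\"urkelli's conjecture that have no local obstruction. For fixed $B$ the $b$-constant is governed by the Frobenius of $\ell$ in an explicit radical extension of $\Q$, and in general by no congruence condition on $\ell$.
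\end{abstract}

\noindent\textbf{Key words.} Malle's conjecture, embedding problem, local-global principle, Brauer--Manin obstruction

\section{Introduction}
\subsection{Malle's Conjecture and Its Modifications}
Let $Q$ be a global field and $G$ a transitive permutation group of order prime to the characteristic. Let $N_Q(G,X)$ count the continuous surjections $G_Q\to G$ for which the field fixed by a point stabilizer has relative discriminant of norm at most $X$. Malle \cite{Mal04} predicted that
\begin{equation}\label{eq:malle}
N_Q(G,X)\asymp X^{1/a(G)}(\log X)^{b-1},
\end{equation}
with explicit integers $a(G)$ and $b=b_M(G,Q)$, and with an asymptotic formula over number fields. When \eqref{eq:malle} holds for some $b$, we denote that value by $b(G,Q)$.

Kl\"uners \cite{Klu} found that extensions containing a cyclotomic field can make $b$ larger than $b_M$. T\"urkelli \cite{Tur} then proposed a constant $b_T$, which is a maximum over the possible cyclotomic subfields. Landesman and Levy \cite{LL} confirmed it over $\F_q(t)$ for $q$ large in terms of $G$. Over number fields, Wang \cite{Wang} observed that the cyclotomic field attaining the maximum need not embed into any $G$-extension. She conjectures that $b$ is the maximum over the solvable embedding problems only \cite[Conjecture 7]{Wang}.

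The main theorem of \cite{Wang}, Theorem 1.3 there, treats $G=C_\ell\wr C_d$ with $d\ne2$. The base field is $\Q$, or $\F_q(t)$ with $q$ a large primitive root modulo $\ell$. The proof rests on the counting theorem of Alberts, Lemke Oliver, Wang and Wood \cite{ALOWW}, which expresses $b$ in terms of embedding problems but leaves these problems unsolved. All the obstructions in Wang's examples are local. It is therefore natural to introduce the constant $\bl(G,Q)$ obtained by keeping, in T\"urkelli's maximum, the embedding problems that are solvable at every place (Definition \ref{def:b}). In her examples $b=\bl$. This equality can fail for the very same groups.

\begin{example}\label{ex:33}
For $G=C_3\wr C_{16}\subset S_{48}$ and $k=\Q(\sqrt{-33})$,
$$b_T(G,k)=\bl(G,k)=2,\qquad b(G,k)=b_M(G,k)=1.$$
\end{example}

\subsection{The Groups $C_\ell\wr C_d$ over Global Fields}
Throughout, $\ell$ is an odd prime and $e=[Q(\mu_\ell):Q]$. For a number field $k$, let $\mathcal C_k$ be the id\`ele class group and $\omega:\mathcal C_k\to\F_\ell^\times$ the cyclotomic character.

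\begin{theorem}\label{thm:cyclic}
Let $k$ be any number field, $d\ge3$ and $G=C_\ell\wr C_d\subset S_{\ell d}$. Then
\begin{equation}\label{eq:general}
b(G,k)=\frac{\ell-1}{e}\,\max\big\{m\mid d \;:\; m\cdot|\omega(\mathcal C_k[d/m])| \text{ divides } e\big\}.
\end{equation}
If $\ell$ is unramified in $k$, and $f$ is the greatest common divisor of the residue degrees above $\ell$, then
\begin{equation}\label{eq:closed}
b(G,k)=2^{-\delta}\prod_{p^r\|d,\ \ p^r\mid \ell^f-1}\gcd(p^r,\ell-1).
\end{equation}
Here $\delta=1$ if $k$ has a real place and $\val_2(\ell-1)<\val_2(d)\le\val_2(\ell^f-1)$, and $\delta=0$ otherwise.
\end{theorem}

We comment on two consequences. First, $b(G,\Q)$ is the product of those $p^r\|d$ that divide $\ell-1$. The formula in \cite[Theorem 1.3]{Wang} has a further factor $2^s$, which should be removed. For instance, it gives $2$ for $C_5\wr C_8$, whereas ramification at $5$ prevents $\Q(\sqrt5)$ from lying in a cyclic octic field. Wang's disproof of T\"urkelli's conjecture is unaffected.

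Second, for unramified $\ell$ the predictions $b_M=1$ and $b_T=\gcd(d,\ell-1)$ do not see $k$ at all, while the true constants recover a Galois base field.

\begin{corollary}\label{cor:rigid}
Let $k$ and $k'$ be non-isomorphic number fields, both Galois over $\Q$. For infinitely many $\ell$ there is $d\geq 3$ with $b(C_\ell\wr C_d,k)\ne b(C_\ell\wr C_d,k')$.
\end{corollary}

Our remaining results allow many more groups in place of $C_d$. Call a solvable transitive group $B\subset S_n$, $n\ge3$, \emph{admissible} if it is regular, or if it is nilpotent and contains no transposition. Over function fields we need no hypothesis on the genus, or on the size of the constant field.

\begin{theorem}\label{thm:ff}
Let $B$ be admissible and $G=C_\ell\wr B$. Then $b(G,Q)=b_T(G,Q)$ for every global function field $Q$ of characteristic prime to $|G|$.
\end{theorem}

\subsection{The Local-Global Principle for $b$}
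Let $H\subset B$ be a point stabilizer, and let $h$ be the exponent of $B/H[B,B]$.

\begin{theorem}\label{thm:Q}
Let $B$ be admissible and $G=C_\ell\wr B$.
\begin{enumerate}
\item The constant $\bl(G,\Q)$ is the largest $m\mid\ell-1$ for which some $\pi:B\to\Z/m\Z$ with $\pi(H)=0$ satisfies:
\begin{itemize}
\item[(L1)] there is $\tau\in B$, conjugate to $\tau^\ell$, such that $\pi(\tau)$ generates $\Z/m\Z$;
\item[(L2)] if $(\ell-1)/m$ is odd, there is an involution outside $\Ker(\pi)$.
\end{itemize}
\item If $h$ is odd, or if $B$ is nilpotent and $\ell\not\equiv1\pmod 8$, then $b(G,\Q)=\bl(G,\Q)$.
\item There is a power $R$ of $|B|$ such that, for $\ell\nmid|B|$, the constant $b(G,\Q)$ depends only on the Frobenius class of $\ell$ in $\Q(\mu_R,\ p^{1/R}:p\mid R)$. If $B$ is nilpotent, the field $\Q(\mu_R,2^{1/R})$ suffices.
\end{enumerate}
\end{theorem}

The next theorem shows that no prime can be added to the nilpotent case of (2), and that the radicals in (3) are necessary.

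\begin{theorem}\label{thm:global}
\begin{enumerate}
\item For each $s\ge3$ there is an admissible $2$-group $B$ such that, for all $\ell$ with $2^s\|\ell-1$, the group $G=C_\ell\wr B$ has
$$b_T(G,\Q)=\bl(G,\Q)=2^{s-1},\qquad b(G,\Q)=b_M(G,\Q)=1.$$
\item Let $m=2^j$ with $1\le j<s$. There is an admissible $2$-group $B$ such that, for all $\ell$ with $2^s\|\ell-1$, the group $G=C_\ell\wr B$ has $b_T(G,\Q)=\bl(G,\Q)=m$, and
$$b(G,\Q)<m\iff 2\text{ is an $m$-th power modulo }\ell.$$
\end{enumerate}
\end{theorem}

Take $s=3$ and $m=4$, and recall Gauss's criterion for $2$ to be a quartic residue. We obtain a single group $B$ such that, for $\ell\equiv9\pmod{16}$, T\"urkelli's conjecture for $C_\ell\wr B$ over $\Q$ fails exactly when $\ell=x^2+64y^2$. It holds for $\ell=41$ and fails for $\ell=73$. Since $2^{1/4}$ lies in no abelian field, no congruence condition on $\ell$ separates the two cases.

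Embedding problems in general are known to violate the local-global principle, and P\'al and Schlank \cite{PS} study this through the Brauer--Manin obstruction. Loughran and Santens \cite{LS} use the same obstruction to predict the leading constant in Malle's conjecture. Here we locate its effect on the power of $\log X$. Our values of $b$ agree with Wang's Conjecture 7. Her Conjecture 6, on general invariants, needs a small repair; see Example \ref{ex:refined}.

We use that the Brauer--Manin obstruction is the only one (Theorem \ref{thm:BM}). For supersolvable $B$, which includes all our examples, this is a theorem of Harpaz and Wittenberg \cite{HW}. For other solvable $B$ over number fields we rely on the preprint of Demeio \cite{Dem}. We do not settle the case $d=2$, which is a problem about class groups; see Remark \ref{rmk:d2}.

The paper is organized as follows. Section \ref{sec:b} evaluates the predicted constants. Section \ref{sec:count} counts fields, and deduces the theorems above from results on embedding problems. Those results are proved in Section \ref{sec:embed}, which does not depend on the earlier sections.

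\section*{Notation}
The letter $Q$ denotes a global field and $k$ a number field. The norm of a finite place or an effective divisor is written $|\cdot|$, and $D_F$ is the norm of the discriminant of $F/Q$. Over function fields we include all places in the discriminant; omitting finitely many changes it by a bounded factor. For $m\mid e$, let $M_m$ be the subfield of $Q(\mu_\ell)$ of degree $m$ over $Q$, with group $\Gamma_m$ and projection $\phi_m:G_Q\to\Gamma_m$.

Given $\phi:G_Q\to\Gamma$ and a surjection $\pi:B\to\Gamma$, a \emph{solution} of the embedding problem $(\pi,\phi)$ is a continuous homomorphism $\rho:G_Q\to B$ with $\pi\rho=\phi$. It is \emph{proper} if it is surjective. The problem is \emph{locally solvable} if it has a solution over every completion. We write $N=\Ker(\pi)$. At a finite place $v$, the tame Galois group has generators $\sigma_v,\tau_v$ with $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{|v|}$.

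\section{Description of the Predicted Constants}\label{sec:b}
Let $B\subset S_n$ be transitive and $G=C_\ell\wr B$. The index of a permutation is its degree minus its number of cycles. An element of $G$ that moves a block has index at least $\ell$. Hence $a(G)=\ell-1$, and the elements of minimal index are the $\ell$-cycles in $C_\ell^n$. We identify them with $\{1,\dots,n\}\times\F_\ell^\times$.

\begin{definition}\label{def:b}
For $m\mid e$ and a surjection $\pi:G\to\Gamma_m$, let $b(\pi,\phi_m)$ be the number of orbits of $G\times_{\Gamma_m}\Gal(Q(\mu_\ell)/Q)$ on the elements of minimal index, where $(x,y)$ acts by $g\mapsto x^{-1}g^yx$. The value for $m=1$ is $b_M(G,Q)$. The maximum over all pairs is $b_T(G,Q)$, and the maximum over the locally solvable pairs is $\bl(G,Q)$.
\end{definition}

This is the form of $b_T$ given in \cite[Theorem 2.16]{Wang}. Note that $\pi$ factors through $B$, because $\ell\nmid m$.

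\begin{lemma}\label{lem:group}
We have $b_M(G,Q)=(\ell-1)/e$ and $b_T(G,Q)=b_M(G,Q)\gcd(h,e)$. The ratio $\bl/b_M$ is the largest $m\mid e$ for which some surjection $\pi:B\to\Gamma_m$, trivial on $H$, gives a locally solvable problem $(\pi,\phi_m)$.
\end{lemma}
\begin{proof}
The fibre product is transitive on the $n$ blocks. The stabilizer of a block acts on $\F_\ell^\times$ through the preimage of $\pi(H)$ in $\Gal(Q(\mu_\ell)/Q)\subset\F_\ell^\times$. Therefore
$$b(\pi,\phi_m)=\frac{\ell-1}{e}\,[\Gamma_m:\pi(H)].$$
Replacing $\Gamma_m$ by $\Gamma_m/\pi(H)$ preserves this number and preserves local solvability. So we may assume that $\pi$ is trivial on $H$, and such a $\pi$ exists exactly when $m\mid h$.
\end{proof}

\section{Computation of $b(G,Q)$}\label{sec:count}
All the counting is contained in the following statement.

\begin{theorem}\label{thm:count}
Let $B$ be admissible, $G=C_\ell\wr B$, and $Q$ a global field of characteristic prime to $|G|$. Then \eqref{eq:malle} holds. The ratio $b(G,Q)/b_M(G,Q)$ is the largest $m\mid e$ for which some surjection $\pi:B\to\Gamma_m$, trivial on $H$, gives a solvable problem $(\pi,\phi_m)$.
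\end{theorem}

For a degree $n$ extension $F/Q$ with Galois group $B$, put
$$b_F=\frac{\ell-1}{[F(\mu_\ell):F]}=\frac{\ell-1}{e}\,[F\cap Q(\mu_\ell):Q].$$
Some such $F$ contains $M_m$ if and only if one of the problems in the theorem has a proper solution. By Theorem \ref{thm:embedff} and Lemma \ref{lem:proper}, each of these problems is properly solvable once it is solvable. It thus suffices to prove \eqref{eq:malle} with $b=\max_F b_F$.

\subsection{Field Counting: Number Fields}
Over a number field $k$, it is proved in \cite[Corollary 1.3 and Theorem 1.11]{ALOWW}, with $T=C_\ell^n$, that
$$N_k(G,X)\sim cX^{1/(\ell-1)}(\log X)^{\max_F b_F-1},\qquad c>0,$$
for admissible $B$. The maximum there is over those $F$ that occur inside a $G$-extension. Every $F$ does, by Theorem \ref{thm:shaf}. This gives Theorem \ref{thm:count} for number fields.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
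Combine Theorem \ref{thm:count} with Theorem \ref{thm:embedcyc}. For \eqref{eq:closed}, note that the problem for $C_d$ is the product of the problems for its Sylow subgroups.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:33}]
The discriminant of $k$ is $(-3)\cdot44$, so $k(\mu_3)/k$ is unramified everywhere. Unramified local problems are solvable, so $\bl=b_T=2$. The number $16$ is an eighth power in $\Q_p$ for all odd $p$. The completion of $k$ at its unique place $w\mid2$ is $\Q_2(i)$, where $16=(1+i)^8$. So there is an id\`ele $c$ with $c^8=16$. It is a uniformizer at $w$ and a unit at the other finite places, whence $\omega(c)=|w|=-1$ in $\F_3^\times$. Thus $|\omega(\mathcal C_k[8])|=2$, and \eqref{eq:general} gives $b=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Label the fields so that $k'\not\subset k$, and so that $k'$ is imaginary unless both are real. Take an element of prime order $p$ in $\Gal(kk'/k)$, and lift it to $g\in\Gal(kk'(\mu_{2p})/k)$ of $p$-power order. If $p=2$ and both fields are real, choose $g$ to fix $i$.

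Let $\ell$ have Frobenius $g$. Then $p\mid\ell-1$, the residue degree of $\ell$ in $k$ is $1$, and its residue degree $f'$ in $k'$ is divisible by $p$. The $p$-part $d$ of $\ell^{f'}-1$ therefore does not divide $\ell-1$. Formula \eqref{eq:closed} gives $1$ over $k$. Over $k'$ it gives a value larger than $1$, because $\ell\equiv1\pmod4$ whenever $p=2$ and $k'$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Part (1) follows from Lemmas \ref{lem:group} and \ref{lem:local}. Part (2) follows from Theorems \ref{thm:count} and \ref{thm:hasse}. For (3), apply Theorem \ref{thm:count}. When $m$ is odd, solvability is equivalent to (L1), which depends only on $\ell \bmod |B|$. When $m$ is even, use Theorem \ref{thm:govern}. If $B$ is nilpotent, the problem is the product of its odd part and its $2$-part, and we apply Theorem \ref{thm:govern} to the Sylow $2$-subgroup only.
\end{proof}

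The next lemma builds a permutation group whose $b$-constant sees only one prescribed embedding problem and its quotients.

\begin{lemma}\label{lem:encode}
Let $E$ be a $2$-group and $\pi:E\to\Z/m\Z$ a surjection with $m\ge2$ and $|N|\ge4$. Put $B=\F_2[E]\rtimes E$ and $H=\F_2[N]\rtimes N$. Then $B$, acting on $B/H$, is admissible, and $B/H[B,B]=\Z/m\Z$. For $m'\mid m$, a homomorphism to $\Z/m'\Z$ lifts to $B$ if and only if it lifts to $E$.
\end{lemma}
\begin{proof}
The translates of $\F_2[N]$ span $\F_2[E]$. So the normal closure of $H$ is $\F_2[E]\rtimes N$, with quotient $\Z/m\Z$. The translates have zero intersection, so the core of $H$ meets $\F_2[E]$ trivially and hence centralizes it. As $\F_2[E]$ is its own centralizer, the action is faithful.

The group $H$ acts on each fibre of $B/H\to\Z/m\Z$ by affine maps of an $\F_2$-space of dimension $|E|-|N|\ge4$. A nontrivial affine map moves at least half of the points. So $H$ contains no transposition, and neither does $B$. The last assertion holds because $B\to E$ splits.
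\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For (1), apply Lemma \ref{lem:encode} to the group $P$ of \eqref{eq:P} and the map $P\to\Z/2^{s-1}\Z$ with $\tau\mapsto1$, $\sigma\mapsto0$. Condition (L1) holds and (L2) is empty, so $\bl=b_T=2^{s-1}$. If $b>1$, the character of $\Q(\sqrt\ell)$ lifts along $x:P\to\Z/2\Z$. This contradicts Lemma \ref{lem:P}, since $2$ splits in $\Q(\sqrt\ell)$. For (2), apply Lemma \ref{lem:encode} to the surjection of Theorem \ref{thm:residue}, and use Lemma \ref{lem:group} and Theorem \ref{thm:count}.
\end{proof}

\begin{remark}\label{rmk:d2}
Let $F$ be a quadratic field, $\psi$ an unramified character of $G_F$ of order $\ell$, and $\xi$ a fixed character of $G_\Q$ of order $\ell$. Then $\psi\xi$ defines a $C_\ell\wr C_2$-field of discriminant $O(D_F^\ell)$. The expected bound for $d=2$ would therefore imply $\sum_{D_F\le Y}|\Cl_F[\ell]|\ll Y^{1+1/(\ell-1)}\log Y$. Our methods give no information on this sum.
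\end{remark}

\subsection{Field Counting: Global Function Fields}
We sum over the intermediate field $F$, as in \cite{ALOWW,Wang}. The assumption that $q$ is large enters \cite{Wang} through factors that are exponential in the genus of $F$. We avoid it by a convexity estimate. Implied constants below may depend on $Q$, $G$ and $\epsilon$.

\begin{lemma}\label{lem:uniform}
Let $F/Q$ be separable of degree at most $n$, and put $b_F=(\ell-1)/[F(\mu_\ell):F]$. The degree zero divisor class group of $F$ has order $O(D_F^{1/2+\epsilon})$. For $Y\ge1$, the number of characters $G_F\to C_\ell$ with conductor of norm at most $Y$ is $O\big(D_F^{1/2+\epsilon}\,Y(\log 2Y)^{b_F-1}\big)$.
\end{lemma}
\begin{proof}
Let $K$ be $F$ or $F(\mu_\ell)$, with constant field $\F_r$. Both fields have the same genus $g\ll\log 2D_F$. Write $\zeta_K(s)=L_K(u)/((1-u)(1-ru))$, where $u=r^{-s}$ and $L_K=\sum c_ju^j$.

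Fix a small $\eta>0$. On $|u|=r^{-1-\eta}$ the Euler product gives $|L_K|\le4\zeta_Q(1+\eta)^{n\ell}$. On $|u|=r^{-1/2}$ Weil's theorem gives $|L_K|\le4^g$. By the three circles theorem, $|L_K|\ll_\eta4^{4\eta g}$ on $|u|=r^{-1+\eta}$. Cauchy's estimate now yields
\begin{equation}\label{eq:convex}
\sum_j|c_j|r^{-j}\ll D_F^\epsilon .
\end{equation}
For $K=F$, the class number is $r^gL_F(1/r)$, and $r^g\ll D_F^{1/2}$ by Riemann--Hurwitz. This proves the first claim.

The conductor of a character $G_F\to C_\ell$ is squarefree and supported on places with $|v|\equiv1\pmod\ell$. By class field theory, a conductor with $t$ places belongs to $O(D_F^{1/2+\epsilon}(\ell-1)^t)$ characters. These places split completely in $K=F(\mu_\ell)$. Hence $\prod_{|v|\equiv1\ (\ell)}(1+(\ell-1)|v|^{-s})$ is dominated coefficientwise by $\zeta_K(s)^{b_F}$. By \eqref{eq:convex}, the coefficient of $u^i$ in the latter is $O(D_F^\epsilon r^i(i+1)^{b_F-1})$. Summing over $r^i\le Y$ proves the second claim.
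\end{proof}

\begin{lemma}\label{lem:base}
For admissible $B$, there are $O(X^{1/2+\epsilon})$ $B$-extensions $F/Q$ with $D_F\le X$.
\end{lemma}
\begin{proof}
Since $B$ has no transposition, each ramified place divides the discriminant at least twice. If $B$ is nilpotent, lifting along a central series shows that at most $C^{|S|+1}$ homomorphisms $G_Q\to B$ are unramified outside a given set $S$, with $C=C(Q,B)$. This proves the nilpotent case.

For regular $B$ we use induction on $|B|$. Let $A$ be a minimal normal subgroup and $F_0=F^A$. Let $\mathfrak r$ be the product of the places ramified in $F$ but not in $F_0$. Then $D_F\ge D_{F_0}^{|A|}|\mathfrak r|^2$, so each $F_0$ allows $O(X^{1/2}D_{F_0}^{-|A|/2})$ choices of $\mathfrak r$.

Now fix $F_0$ and $\mathfrak r$. If $|A|=2$, two lifts of $G_Q\to B/A$ differ by a quadratic character of $G_Q$, so there are $O(X^\epsilon)$ fields $F$. If $|A|\geq3$, then $F$ is the Galois closure of a cyclic extension of $F_0$ of prime degree. The class number bound of Lemma \ref{lem:uniform} leaves $O(D_{F_0}^{1/2}X^\epsilon)$ fields $F$. In both cases the total is $\ll X^{1/2+\epsilon}\sum_{D_{F_0}\le X}D_{F_0}^{-1}$. The last sum is $O(X^\epsilon)$, by induction if $|B/A|\ge3$ and by Kummer theory otherwise.
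\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} for function fields, and of Theorem \ref{thm:ff}]
Put $b=\max_Fb_F$. A $C_\ell$-extension $L/F$ of conductor $\mathfrak f$ has $D_L=D_F^\ell|\mathfrak f|^{\ell-1}$. Lemma \ref{lem:uniform} gives
$$N_Q(G,X)\ll X^{1/(\ell-1)}(\log X)^{b-1}\sum_FD_F^{-1/2-1/(\ell-1)+\epsilon},$$
and the sum converges by Lemma \ref{lem:base}.

For the lower bound fix $F$ with $b_F=b$. By Wright's theorem \cite{Wri}, in the form \cite[Theorem 3.11]{Wang}, there are $\gg Y(\log Y)^{b-1}$ characters $G_F\to C_\ell$ with conductor of norm at most $Y$. Fix a place $v$ of $Q$ that splits completely in $F(\mu_\ell)$. By the Grunwald--Wang theorem, some finite set of global characters maps onto $\prod_{w\mid v}\Hom(G_{F_w},C_\ell)$. Multiplying by one of them, we can make any character ramified at exactly one place above $v$. This operation has bounded fibres and multiplies the norm of the conductor by a bounded factor.

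For the resulting extension, inertia at $v$ is generated by an $\ell$-cycle. Its conjugates generate $C_\ell^n$, so the Galois group is $G$. This proves the lower bound. Theorem \ref{thm:ff} now follows from Theorem \ref{thm:embedff} and Lemma \ref{lem:group}.
\end{proof}

\subsection{General Invariants}
In \cite[Conjecture 6]{Wang}, a prime with tame inertia generator $g$ is given a weight $\exp(g)$. Extensions are then sorted by their intersection with $Q(\mu_d)$, where $d$ is the least common multiple of the orders of the elements of minimal weight. This $d$ can be too small when $\Ker(\pi)$ contains none of those elements.

\begin{example}\label{ex:refined}
As stated, \cite[Conjecture 6]{Wang} fails over $\Q$ for $G=\Z/4\Z\times\Z/2\Z\times S_3$ and a suitable counting invariant.
\end{example}
\begin{proof}
Give weight $1$ to the two generators of the first factor, weight $2$ to the two $3$-cycles of the last factor, and weight $3$ to the other nontrivial elements. Then $d=4$. Let $\phi$ be the character of $\Q(i)$, and let $\pi(x,y,z)=x+y\bmod 2$. The elements of least weight in $\Ker(\pi)$ are the $3$-cycles, and they are conjugate in $\Ker(\pi)$. The conjecture therefore predicts $O(X^{1/2})$ proper solutions with invariant at most $X$.

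However, the fields $\Q(\mu_5)$, $\Q(\sqrt{-5})$ and $\Q(\mu_3,\sqrt[3]{uv^2})$ together give a proper solution whenever $uv>1$ is squarefree and prime to $30$. Its invariant is $O((uv)^2)$. This produces $\gg X^{1/2}\log X$ solutions.
\end{proof}

Taking $d$ to be the exponent of $G$ removes this example.

\section{Embedding Problems for Cyclotomic Fields}\label{sec:embed}
\subsection{Function Fields}
We use the following theorem of Shafarevich.

\begin{theorem}[{\cite[\S9.6]{NSW}}]\label{thm:shaf}
Over a global field, every finite split embedding problem $(\pi,\phi)$ with $\phi$ surjective and with nilpotent kernel has a proper solution.
\end{theorem}

Shafarevich's induction for solvable groups then removes the coprimality hypothesis from \cite[Theorem 4.1]{Wang}.

\begin{theorem}\label{thm:embedff}
Let $Q$ be a global function field, and let the surjection $\phi:G_Q\to\Gamma$ define a constant extension. For every surjection $\pi:B\to\Gamma$ with $B$ solvable, $(\pi,\phi)$ has a proper solution.
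\end{theorem}
\begin{proof}
We use induction on $|B|$. Let $N_0$ be the intersection of $N$ with the Frattini subgroup of $B$. If $N_0=N$, then $B$ is cyclic and a constant extension solves the problem.

Otherwise, let $A/N_0$ be a minimal normal subgroup of $B/N_0$ inside $N/N_0$. It is abelian, so $A$ is nilpotent by the Frattini argument. Some maximal subgroup $B'$ satisfies $AB'=B$. By induction there is a proper solution $G_Q\to B'$. Theorem \ref{thm:shaf} lifts it to a surjection onto $A\rtimes B'$, and we compose with the product map to $B$.
\end{proof}

\subsection{Number Fields}
Let $M/k$ be Galois with group $\Gamma$, and let $\pi:B\to\Gamma$ be a surjection with $B$ solvable. We recall the standard variety attached to this problem; see \cite{PS}. Embed $B$ in some $\SL_\nu(k)$ and put
$$V=(\SL_\nu\times\Spec M)/B.$$
This is a homogeneous space of $\SL_\nu$ with geometric stabilizer $N$, and $\SL_{\nu,M}\to V$ is a $B$-torsor. For a field $K\supset k$, the fibre over a point of $V(K)$ gives a solution over $K$. Every solution arises in this way, because $H^1(K,\SL_\nu)$ is trivial.

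\begin{theorem}[{\cite[Th\'eor\`eme B]{HW} for supersolvable $B$; \cite[Theorem 1.1]{Dem}}]\label{thm:BM}
The set $V(k)$ is dense in the set of points of $\prod_vV(k_v)$ orthogonal to the unramified Brauer group $\Br_{\mathrm{nr}}(V)$.
\end{theorem}

\begin{lemma}\label{lem:proper}
If this embedding problem has a solution, it has a proper one.
\end{lemma}
\begin{proof}
The group $\Br_{\mathrm{nr}}(V)$ is finite modulo constants, and $V(k)\ne\emptyset$. So $V$ satisfies weak approximation outside a finite set of places. By the theorem of Colliot-Th\'el\`ene and Ekedahl \cite[Theorem 3.5.7]{Ser}, $V(k)$ is not thin. The points giving improper solutions lift to $\SL_{\nu,M}/B'$ for a proper subgroup $B'$, so they form a thin set.
\end{proof}

For cyclic groups we use the duality argument of Artin and Tate \cite[Chapter X]{AT}. The main point is that the special case of the Grunwald--Wang theorem, which causes Example \ref{ex:33}, has no effect when $\ell$ is unramified.

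\begin{theorem}\label{thm:embedcyc}
Let $m\mid\gcd(d,e)$ and let $\pi:C_d\to\Gamma_m$ be surjective.
\begin{enumerate}
\item The problem $(\pi,\phi_m)$ is solvable if and only if $|\omega(\mathcal C_k[d/m])|$ divides $e/m$.
\item Let $\ell$ be unramified in $k$, $d=p^r$, $m=p^t>1$ and $u=\val_p(\ell-1)$. If $p=2$, $t=u<r$ and $k$ has a real place, the problem is not solvable. In every other case it is solvable if and only if $p^r\mid\ell^f-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $j=d/m$, and regard $\chi=\omega^{e/m}$ as a complex character of $\mathcal C_k$. The problem is solvable exactly when $\chi$ is the $j$-th power of a character. As $\mathcal C_k$ is the product of $\R_{>0}$ and a compact group, this means that $\chi$ is trivial on $\mathcal C_k[j]$. This proves (1).

In (2), if $r\le u$ then $M_d$ is a solution, so assume $r>u$. We first test $\chi$ on $\prod_v\mu_j(k_v)$, where only the real places and the places above $\ell$ matter. A real place obstructs exactly when $p=2$ and $t=u$. Let $v\mid\ell$ and $p^a\|\,|v|-1$. Since $M_m/k$ is totally and tamely ramified at $v$, the character $\chi$ has order $p^t$ on $\mu_{p^a}\subset k_v^\times$. It is therefore trivial on $\mu_j(k_v)$ exactly when $r\le a$. This holds for all $v\mid\ell$ exactly when $p^r\mid\ell^f-1$. The stated conditions are thus necessary, and we now assume them.

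Put $\eta_i=\zeta_{2^i}+\zeta_{2^i}^{-1}$, let $\kappa\ge2$ be maximal with $\eta_\kappa\in k$, and set $k_0=\Q(\eta_\kappa)$ and $\lambda=2+\eta_\kappa$. By \cite[Chapter X, Theorem 1]{AT}, an element of $k^\times$ that is everywhere locally a $j$-th power is a $j$-th power, with one possible exceptional class. This class is that of $\lambda^{j/2}$, and it can occur only if $2^{\kappa+1}\mid j$. It remains, in that case, to show that $\omega(c)=1$ for one id\`ele $c$ with $c^j=\lambda^{j/2}$.

The element $\lambda$ is totally positive, and $N_{k_0/\Q}\lambda=2$. Take $c_v>0$ at the real places. For $v\mid\ell$ we have $\mu_{2^{\kappa+2}}\subset\mu_{2j}\subset k_v$, so we may take $c_v^2=\lambda$. The formula for the cyclotomic character gives
$$\omega(c)^{\pm1}\equiv 2^{[k:k_0]/2}\prod_{v\mid\ell}N_{k_v/\Q_\ell}(c_v)^{-1}\pmod\ell .$$
We claim that $k_v$ has even degree over $\Q_\ell(c_v)=\Q_\ell(\eta_{\kappa+1})$. If the latter field is $\Q_\ell$, this follows from $2^r\mid |v|-1$ and $r>u$. Otherwise $\Q_\ell(\eta_{\kappa+2})\subset k_v$ is a quadratic extension of it, because $\Q(\eta_{\kappa+2})/\Q$ is cyclic of $2$-power degree.

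By the claim, the norm of $c_v$ to the completion $k_{0,v}$ is $\lambda^{[k_v:k_{0,v}]/2}$. Multiplying over $v\mid\ell$ gives $\prod_vN_{k_v/\Q_\ell}(c_v)=(N_{k_0/\Q}\lambda)^{[k:k_0]/2}$. Hence $\omega(c)=1$.
\end{proof}

\subsection{The Local-Global Principle over $\Q$}
In this subsection $Q=\Q$, the group $B$ is any finite group, and $\pi:B\to\Gamma_m$ is surjective.

\begin{lemma}\label{lem:local}
The problem $(\pi,\phi_m)$ is locally solvable if and only if (L1) and (L2) hold.
\end{lemma}
\begin{proof}
Only $\ell$ and $\infty$ can ramify in $M_m$. This field is imaginary exactly when $(\ell-1)/m$ is odd, which accounts for (L2). The tame quotient $\mathcal T$ of $G_{\Q_\ell}$ has $\ell$-cohomological dimension $1$, so $G_{\Q_\ell}\to\mathcal T$ splits. A solution at $\ell$ therefore yields a tame one, and the image of $\tau_\ell$ satisfies (L1).

Conversely, let $\sigma\tau\sigma^{-1}=\tau^\ell$ with $\pi(\tau)$ a generator. Replace $\tau$ by a power, and then $\sigma$ by some $\sigma\tau^i$, so that they lift $\phi_m(\tau_\ell)$ and $\phi_m(\sigma_\ell)$. The relation is preserved, so we get a solution at $\ell$.
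\end{proof}

\begin{theorem}\label{thm:hasse}
Suppose that $m$ is odd, or that $B$ is nilpotent and $\ell\not\equiv1\pmod8$. If $(\pi,\phi_m)$ is locally solvable, it is solvable.
\end{theorem}
\begin{proof}
Let $m$ be odd. Since $\ell\equiv1\pmod m$, the group $\prod_{p\mid m}\Z_p(1)\rtimes\Z_p$ is a retract of $\mathcal T$ through which $\phi_m$ factors. So there is a solution at $\ell$ whose image $B'$ is nilpotent of odd order. The problem for $B'\to\Gamma_m$ is then locally solvable. Neukirch's theorem \cite[Theorem 9.5.5]{NSW} states that a locally solvable problem is solvable if its kernel is solvable of order prime to $|\mu(M_m)|$. It applies here because $\mu(M_m)=\{\pm1\}$.

For nilpotent $B$ it remains to treat the Sylow $2$-subgroup, so let $B$ be a $2$-group and $m>1$. If $\ell\equiv3\pmod4$, then $m=2$ and $\pi$ splits by (L2).

Let $\ell\equiv5\pmod 8$. Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S=\{2,\ell,\infty\}$. Write $\mathcal G$ and $\mathcal G_v$ for the maximal pro-$2$ quotients of $G_S$ and $G_{\Q_v}$. We check that the map from the free pro-$2$ product
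$$\mathcal G_\ell*\mathcal G_\infty\longrightarrow\mathcal G$$
is an isomorphism; decompositions of this kind are classical \cite[\S10.9]{NSW}. It suffices that the map be bijective on $H^1(\cdot,\F_2)$ and injective on $H^2(\cdot,\F_2)$.

On $H^1$ it is the map from $\langle-1,2,\ell\rangle$ modulo squares to $\Q_\ell^\times/\Q_\ell^{\times2}\times\R^\times/\R^{\times2}$. This is bijective because $2$ is not a square modulo $\ell$. Next, $H^2(\mathcal G,\F_2)$ injects into $H^2(G_S,\mu_2)$. The latter injects into $\bigoplus_{v\in S}\Br(\Q_v)$, since $\Z[1/2\ell]$ is principal. By reciprocity we may omit $v=2$, which gives the injectivity.

The solutions at $\ell$ and $\infty$ now combine into a homomorphism $\mathcal G\to B$. It lifts $\phi_m$, since it does so on both free factors.
\end{proof}

\subsection{Global Obstructions}
Fix $s\ge2$ and put
\begin{equation}\label{eq:P}
P=\langle\tau,\sigma\mid\tau^{2^{s+1}}=\sigma^{2^s}=1,\ \sigma\tau\sigma^{-1}=\tau^{1+2^s}\rangle.
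\end{equation}
Let $x,y:P\to\Z/2\Z$ be the exponents of $\tau$ and $\sigma$ modulo $2$. The commutator subgroup is generated by the central involution $z=\tau^{2^s}$. Since $\binom{2^s}{2}$ is even, all $g,t\in P$ satisfy
\begin{equation}\label{eq:Prel}
gtg^{-1}t^{-1}=z^{x(g)y(t)+x(t)y(g)},\qquad t^{2^s}=z^{x(t)}.
\end{equation}

\begin{lemma}\label{lem:P}
Let $K$ be a number field in which $2$ is unramified. Let $K'=K(\sqrt\theta)$ be a quadratic extension, with character $\phi$. Suppose that exactly one place $\mathfrak l$ of $K$ ramifies in $K'$, that $\mathfrak l$ is finite, and that $2^s\|\,|\mathfrak l|-1$. Then $(x,\phi)$ is locally solvable. It is solvable if and only if some place above $2$ is inert in $K'$.
\end{lemma}
\begin{proof}
At $\mathfrak l$, send $\tau_{\mathfrak l}$ to $\tau$, and send $\sigma_{\mathfrak l}$ to $\sigma$ or $\sigma\tau$ as required. This proves local solvability.

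Suppose that $w\mid2$ is inert. The kernel $A=\langle\tau^2,\sigma\rangle$ is abelian of exponent $2^s$, so the obstruction lies in $\Sha^2(K,A)$. By Poitou--Tate duality, this group is dual to $\Sha^1(K,\Hom(A,\mu_{2^s}))$. By Chebotarev's theorem, the classes in the latter are inflated from $\Gal(K'(\mu_{2^s})/K)$. This whole group is the decomposition group at $w$, since $w$ is inert in $K'$ and totally ramified in $K(\mu_{2^s})$. So these classes vanish, and the problem is solvable.

Now suppose that all places above $2$ split, and that $\rho$ is a solution. Let $y\rho$ be the character of $K(\sqrt\alpha)$. We compute the Hilbert symbols $(\theta,\alpha)_v$. They equal $1$ above $2$ and $\infty$, where $\theta$ is a square. At any other place put $g=\rho(\sigma_v)$ and $t=\rho(\tau_v)$, so that $gtg^{-1}t^{-1}=t^{|v|-1}$.

Let $v\ne\mathfrak l$, so that $x(t)=0$. If $y(t)=0$, both characters are unramified and the symbol is $1$. If $y(t)=1$, then $t$ generates the cyclic group $P/\langle\tau\rangle$, which forces $2^s\mid|v|-1$. By \eqref{eq:Prel} we get $t^{|v|-1}=1$, and then $x(g)=0$. So $\theta$ is a square at $v$ and the symbol is again $1$.

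At $v=\mathfrak l$ we have $x(t)=1$, so $t^{|v|-1}=z$ and $x(g)y(t)+x(t)y(g)=1$. Thus $\theta$ and $\alpha$ form a basis of $K_v^\times/K_v^{\times2}$. The Hilbert symbol on this space is nondegenerate, and it is alternating because $-1$ is a square. Hence $(\theta,\alpha)_{\mathfrak l}=-1$, contradicting the product formula.
\end{proof}

\begin{theorem}\label{thm:residue}
Let $m=2^j$ with $1\le j<s$. There are a $2$-group $E$ and a surjection $\pi:E\to\Z/m\Z$, with $|N|\ge4$, having the following property. Let $2^s\|\ell-1$, and let $\chi:G_\Q\to\Z/m\Z$ cut out $M_m$. Then $(\pi,\chi)$ is locally solvable, and it is solvable if and only if $2$ is not an $m$-th power modulo $\ell$.
\end{theorem}
\begin{proof}
We use an explicit form of the non-abelian Shapiro lemma. Put $r=m/2$ and $Z=\{0,\dots,r-1\}\times P$, and define $\gamma:Z\to\Z/m\Z$ by $\gamma(i,p)=i+rx(p)$. Let $E$ consist of the permutations $w$ of $Z$ that commute with right multiplication by $P$ and for which $\gamma\circ w-\gamma$ is constant. Call this constant $\pi(w)$. Then $\Ker(\pi)=\Ker(x)^r$, so $E$ is a $2$-group.

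Let $\chi:\mathcal G\to\Z/m\Z$ be any surjection from a profinite group, and let $\mathcal G_0=\chi^{-1}(r\Z/m\Z)$. We claim that $\chi$ lifts to $E$ if and only if $\chi|_{\mathcal G_0}$ lifts along $rx:P\to r\Z/m\Z$. Given a lift to $E$, the group $\mathcal G_0$ acts on $\{0\}\times P$ by left multiplications, which gives a lift to $P$. Given a lift to $P$, form the induced $\mathcal G$-set $\mathcal G\times^{\mathcal G_0}P$, with the function $(g,p)\mapsto\chi(g)+rx(p)$. Coset representatives $g_i$ with $\chi(g_i)=i$ identify it with $(Z,\gamma)$, which gives a lift to $E$.

Taking $\mathcal G=\hat\Z$ shows that $\pi$ is surjective. Now apply Lemma \ref{lem:P} to the extension of real fields $M_m/M_r$. Taking $\mathcal G=G_{\Q_\ell}$ gives solvability at the only ramified place. Taking $\mathcal G=G_\Q$ shows that $(\pi,\chi)$ is solvable exactly when the places above $2$ are inert in $M_m/M_r$. As $\Gamma_m$ is a cyclic $2$-group, this happens exactly when the Frobenius of $2$ in $\Gamma_m$ is nontrivial.
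\end{proof}

\subsection{A Reciprocity Criterion and the Governing Field}
In this subsection $Q=\Q$, the group $B$ is solvable of order $n$, the prime $\ell$ does not divide $n$, and $m$ is even. Write $M=M_m$ and $\Gamma=\Gamma_m$, let $\pi:B\to\Gamma$ be surjective, and put
$$\Omega=M(\mu_{4n},2^{1/n},\ell^{1/2n}),\qquad \tilde B=B\times_\Gamma\Gal(\Omega/\Q).$$
The finite group $\tilde B$ acts on $\mu_{4n}$. Each local or global solution $\rho$ defines a homomorphism $\tilde\rho$ to $\tilde B$. Descriptions of Brauer classes by extensions of finite groups appear in \cite{LA,LS}. What we need is to know exactly which field $\Omega$ suffices.

\begin{theorem}\label{thm:recip}
The problem $(\pi,\phi_m)$ is solvable if and only if there are local solutions $\rho_v$ at all places, almost all unramified, such that
\begin{equation}\label{eq:recip}
\sum_v\inv_v(\tilde\rho_v^{\,*}\beta)=0\qquad\text{for all }\beta\in H^2(\tilde B,\mu_{4n}).
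\end{equation}
\end{theorem}
\begin{proof}
Necessity is the reciprocity law. For sufficiency we apply Theorem \ref{thm:BM}. It is enough to show that every $\alpha\in\Br_{\mathrm{nr}}(V)$ is, up to a constant class, evaluated by an element of $H^2(\tilde B,\mu_{4n})$.

The variety $\SL_{\nu,M}$ has unit group $M^\times$, trivial Picard group, and Brauer group $\Br(M)$. The Hochschild--Serre spectral sequence therefore gives
$$0\to H^2(B,M^\times)\to\Br(V)\to\Br(M)^\Gamma .$$
As $\Gamma$ is cyclic, $H^3(\Gamma,M^\times)=0$, so $\Br(\Q)\to\Br(M)^\Gamma$ is onto. We may thus assume that $\alpha\in H^2(B,M^\times)$. Its value at a point with solution $\rho$ is $\rho^*\alpha$.

Let $\ell^*=(-1)^{(\ell-1)/2}\ell$, $U=\langle-1,2,\sqrt{\ell^*}\rangle\subset M^\times$ and $\Lambda=M^\times/U$. We record two facts.
\begin{itemize}
\item $H^3(\Gamma,U)=0$. Indeed, the kernel of the norm on $U$ is $\{\pm1\}$, and $-1=g(\sqrt{\ell^*})/\sqrt{\ell^*}$ for a generator $g$ of $\Gamma$.
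\item $\Lambda[n]=0$. Indeed, if $w^n\in U$, then $g(w)/w\in\mu_{2n}(M)=\{\pm1\}$. So $w$ lies in $\langle\Q^\times,\sqrt{\ell^*}\rangle$, whose quotient by $U$ is free.
\end{itemize}

Let $t\in N$ have prime power order $r$. The restriction of $\alpha$ to $\langle t\rangle$ is the class of some $a\in M^\times$ in $H^2(\langle t\rangle,M^\times)=M^\times/M^{\times r}$. We show that $a\in UM^{\times r}$.

Let $q$ be a large prime that splits completely in $M(\mu_r)$, and fix any embedding of this field in $\Q_q$. A totally ramified surjection $G_{\Q_q}\to\langle t\rangle$ is a local solution. The value of $\alpha$ there is the cyclic algebra formed from this character and $a$. An unramified Brauer class vanishes on $V(\Q_q)$ for almost all $q$, so the unit $a$ is an $r$-th power in $\Q_q$. By Chebotarev's theorem, $a=w^r$ for some $w\in M(\mu_r)$.

If $r$ is odd, then $H^1((\Z/r\Z)^\times,\mu_r)=0$, and so $a\in M^{\times r}$. Let $r$ be a power of $2$. The group $\Gal(M(\mu_{2^\infty})/M)=\Z_2^\times$ is generated topologically by $5$ and $-1$, and it multiplies $w$ by roots of unity. Since $\zeta\mapsto\zeta^{5-1}$ is onto $\mu_{2^\infty}$, multiplying $w$ by a root of unity moves it into $M(i)$. The element $-1$ then multiplies it by a power of $i$, so multiplying by a power of $1+i$ moves it into $M$. Thus $a\in M^{\times r}\cdot(\langle\mu_{2^\infty},1+i\rangle\cap M)=M^{\times r}\langle-1,2\rangle$, as claimed.

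Since $\Lambda[n]=0$, we have $H^1(N,\Lambda)=0$ and $H^2(N,\Lambda)=\Hom(N,\Lambda/n\Lambda)$, and likewise for subgroups of $N$. The image of $\alpha$ in $H^2(B,\Lambda)$ vanishes on every $\langle t\rangle$ as above, hence on $N$. It is therefore inflated from $H^2(\Gamma,\Lambda)$. As $H^3(\Gamma,U)=0$, it lifts to $H^2(\Gamma,M^\times)\subset\Br(\Q)$. After subtracting this constant, $\alpha$ comes from $H^2(B,U)$.

Finally let $U'=\langle\mu_{4n},2^{1/n},\ell^{1/2n}\rangle\subset\Omega^\times$. Then $U'/\mu_{4n}=\Z^2$ has trivial action, and the map $U\to\Z^2$ is $n$ times an equivariant map. It therefore kills $H^2(B,U)$. So the image of our class in $H^2(\tilde B,U')$ comes from $H^2(\tilde B,\mu_{4n})$.
\end{proof}

We now use the criterion to transport a solution from one prime to another, place by place.

\begin{theorem}\label{thm:govern}
Let $R$ be a sufficiently high power of $n$, and let $L=\Q(\mu_R,\ p^{1/R}:p\mid n)$. Let $\ell,\ell'\equiv1\pmod m$ be primes not dividing $n$ that have the same Frobenius class in $L$. There are surjections $\chi,\chi':G_\Q\to\Z/m\Z$, of conductors $\ell$ and $\ell'$, such that for every surjection $\pi:B\to\Z/m\Z$ the problem $(\pi,\chi)$ is solvable if and only if $(\pi,\chi')$ is.
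\end{theorem}
\begin{proof}
We may assume that $m\mid n$. Work in $\bar\Q\subset\C$, with $\zeta_j=\exp(2\pi i/j)$ and with positive real radicals. Choose places of $\bar\Q$ above $\ell$ and $\ell'$ that have the same Frobenius element $g_0\in\Gal(L/\Q)$. At any place above a prime $q\nmid n$, normalize $\tau_q$ by $\tau_q(q^{1/j})=\zeta_jq^{1/j}$ for $q\nmid j$. Define $\chi$ and $\chi'$ by $\chi(\tau_\ell)=\chi'(\tau_{\ell'})=1$.

\emph{Step 1: the groups $\tilde B$ agree.} Consider
$$\Phi:G_\Q\to(\mu_{2n}\rtimes\Gal(L/\Q))\times\Z/m\Z,\qquad g\mapsto\big(g(\ell^{1/2n})/\ell^{1/2n},\ g|_L,\ \chi(g)\big),$$
and define $\Phi'$ in the same way. The extensions $L(\ell^{1/2n})$ and $LM$ of $L$ are cyclic of degrees $2n$ and $m$, by ramification at $\ell$. Complex conjugation acts by inversion on the first Galois group and trivially on the second. So their intersection is $L(\sqrt\ell)$. The image of $\Phi$ is thus the subgroup of index $2$ of all $(\zeta,g,c)$ with
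$$\zeta^n\,(g(i)/i)^{(\ell-1)/2}=(-1)^c.$$
This is also the image of $\Phi'$. We use this to identify the groups $\tilde B$ for $\ell$ and $\ell'$.

\emph{Step 2: tame invariants.} Let $q\nmid n$. In the extension of $\tilde B$ by $\mu_{4n}$ defined by $\beta$, choose lifts $\hat\sigma,\hat\tau$ of $\tilde\rho_q(\sigma_q),\tilde\rho_q(\tau_q)$. The invariant of $\tilde\rho_q^{\,*}\beta$ is its residue. With our normalization of $\tau_q$, the residue is determined by $\hat\sigma\hat\tau\hat\sigma^{-1}\hat\tau^{-q}\in\mu_{4n}$ and $q\bmod 4n$. The order of $\hat\tau$ divides $8n^2$. So the invariant depends only on $\beta$, on the pair $(\tilde\rho_q(\sigma_q),\tilde\rho_q(\tau_q))$, and on $q\bmod R$.

\emph{Step 3: matching the places.} Let $\rho$ solve $(\pi,\chi)$. We construct local solutions of $(\pi,\chi')$ with the same invariants.

The completion of $M$ at $\ell$ is $\Q_\ell(\varpi)$, where $\varpi=\zeta_{2m}\ell^{1/m}$ is an $m$-th root of $-\ell$. The local Galois group acts by $g(\varpi)=\zeta_m^{\chi(g)}\varpi$. Choosing $\sigma_\ell$ to fix $\ell^{1/2n}$, we find
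$$\Phi(\tau_\ell)=(\zeta_{2n},1,1),\qquad\Phi(\sigma_\ell)=(1,g_0,(\ell-1)/2).$$
The same values occur for $\Phi'$ at $\ell'$. So we obtain a solution at $\ell'$ by sending $(\sigma_{\ell'},\tau_{\ell'})$ to $(\tilde\rho(\sigma_\ell),\tilde\rho(\tau_\ell))$. By Step 2 its invariants are those of $\rho$ at $\ell$.

Both $\Phi$ and $\Phi'$ send complex conjugation $\iota$ to $(1,\iota|_L,(\ell-1)/2)$. At $\infty$ we therefore keep the restriction of $\tilde\rho$.

Let $p\mid n$. An inertia element at $\ell$ that raises $\zeta_\ell$ to the power $p$ multiplies $1-\zeta_\ell$ by $p$ to first order. Hence, modulo the chosen place above $\ell$,
$$\zeta_m^{\chi(\mathrm{Frob}_p)}\equiv p^{(\ell-1)/m}\equiv g_0(p^{1/m})/p^{1/m}.$$
The outer terms are $m$-th roots of unity, so they are equal. The same holds for $\chi'$, and so $\chi=\chi'$ on $G_{\Q_p}$. Moreover $\ell/\ell'$ is a $2n$-th power in $\Q_p$, because $\ell\equiv\ell'\pmod R$. The first coordinates of $\Phi$ and $\Phi'$ thus differ on $G_{\Q_p}$ by a coboundary. So the restrictions of $\Phi$ and $\Phi'$ are conjugate by an element $(\zeta,1,c)$, and we may choose $c$ so that it lies in their common image. Conjugating $\tilde\rho|_{G_{\Q_p}}$ by a corresponding element of $\tilde B$ gives a solution for $\chi'$ at $p$. That element fixes $\mu_{4n}$, so the invariants are unchanged.

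Let $q\nmid n\ell$ be ramified in $\rho$. By Chebotarev's theorem there is a place above a prime $q'\nmid n\ell'$ with $\Phi'(\sigma_{q'})=\Phi(\sigma_q)$. We choose these primes $q'$ to be distinct. Then $q'\equiv q\pmod R$. Sending $(\sigma_{q'},\tau_{q'})$ to $(\tilde\rho(\sigma_q),\tilde\rho(\tau_q))$ gives a solution at $q'$ with the invariants of $\rho$ at $q$.

At all other primes we take unramified solutions, whose invariants vanish. The sum \eqref{eq:recip} for this family equals the sum for $\rho$, which is zero. Theorem \ref{thm:recip} shows that $(\pi,\chi')$ is solvable. The converse follows by symmetry.
\end{proof}

\end{document}
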